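# A short proof of the monotone Berry–Esseen theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arizmendi, Salazar and Wang proved that the monotone central limit theorem holds in Kolmogorov distance at rate $n^{-1/8}$, and at the optimal rate $n^{-1/4}$ under a stronger moment condition. We derive all cases of their theorem, with smaller constants, from one counting estimate and one elementary smoothing lemma. The same argument gives the rate $n^{-1/4}$ under a fourth moment and $n^{-1/4}\sqrt{\log n}$ under a third moment. The logarithm cannot be removed from the uniform bound. We also shorten the proof of their theorem on return sequences.

## 1. Known results and what is new

For a probability measure $\sigma$ on $\mathbb R$ and $z$ in the upper half-plane $\mathbb C^+$, write
$$
C_\sigma(x)=\sigma((-\infty,x]),\qquad G_\sigma(z)=\int\frac{d\sigma(t)}{z-t},\qquad F_\sigma=1/G_\sigma .
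$$
Throughout, $\mu$ is a probability measure with mean $0$ and variance $1$, and $F=F_\mu$. Such measures correspond bijectively to probability measures $\nu$ through the Nevanlinna representation [6, Proposition 2.2]
$$
F(z)=z-G_\nu(z).
$$
In particular, $\operatorname{Im}F(z)\ge \operatorname{Im}z$. Put
$$
c=\int|t|\,d\nu(t),\qquad m=\int t^2\,d\nu(t).
$$

The normalized monotone convolution power $\mu_n$ and the arcsine law $d\gamma=dx/(\pi\sqrt{2-x^2})$ on $(-\sqrt2,\sqrt2)$ are determined by
$$
F_{\mu_n}(z)=n^{-1/2}F^{\circ n}(\sqrt n\,z),\qquad F_\gamma(z)^2=z^2-2 .
$$
The monotone central limit theorem [7, 9] says that
$$
\Delta_n:=\sup_x|C_{\mu_n}(x)-C_\gamma(x)|\to0 .
$$

To my knowledge, the best previous bounds for $\Delta_n$ are the following, and their original proof is the only one available.

**Theorem A** (Arizmendi–Salazar–Wang [3, Theorems 1.1 and 3.1]). *Assume $c<\infty$.*

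1. *If $c>0$ and $n>\max\{(8\sqrt{3c})^4,(8c\sqrt c)^{-4}\}$, then $\Delta_n\le71c^{1/4}n^{-1/8}$.*
2. *Suppose $c>0$ and $F_\nu(z)=z-\int t\,d\nu-\int(z-t)^{-1}d\rho(t)$ with $d=\int|t|\,d\rho<\infty$. Then $\Delta_n\le200\sqrt{d+3(1+m)^2}\,n^{-1/4}$ for $n$ above an explicit threshold. This applies when $\mu$ has a finite sixth moment.*
3. *If $c=0$ and $n>12288$, then $\Delta_n\le200n^{-1/4}$.*

The order $n^{-1/4}$ cannot be improved in general, even for compactly supported $\mu$ [3, Remark 3.2]. Arizmendi, Banna and Tseng [2] later developed a Lindeberg method that also covers operator-valued variables. Their integrated Cauchy transform bound has order $n^{-1/2}y^{-3}$ at height $y$, so it does not reach the heights needed for Theorem A.

We prove the following stronger statement.

**Theorem 1.** *Let $n\ge1$.*

*(a) If $L=(1+2c)/\sqrt n\le1$, then*
$$
\Delta_n\le7\sqrt{L\log(e/L)} .
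$$

*(b) If $m<\infty$, then*
$$
\Delta_n\le6\Big(\frac{1+m}{n}\Big)^{1/4}.
$$

Here $1+m$ is the fourth moment of $\mu$, and $c$ is within $4/\pi$ of its third absolute moment. Section 4 verifies these facts and shows that (a) is sharp. Neither is needed for the main proof.

**What is simpler.** The proof in [3] uses Bai's smoothing inequality and two lemmas adapting it to the arcsine law. To reach $n^{-1/4}$, it also needs a second Nevanlinna representation, an exit-time analysis of orbits, and cancellation in the error sum.

We keep the idea of squaring the orbit $z_j=F^{\circ j}(z)$, as in [3], but use none of those other steps. As in the classical Leau–Fatou petal argument, $\operatorname{Re}(z_j^2)$ decreases by at least $1$ at each step. The new point is to use this to count the orbit points in a disc, which bounds the error sum in absolute value in all cases at once. To pass to distribution functions we use a form of Pleijel's inequality [8] (see also [4, §3]), proved below in a few lines.

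Section 2 is the whole proof of Theorems 1 and A. Its only inputs are the formulas for $F$, $F_{\mu_n}$ and $F_\gamma$ displayed above.

## 2. Proof of the Berry–Esseen theorem

Since $zG_\nu(z)=1+\int t(z-t)^{-1}d\nu(t)$, squaring $F(z)=z-G_\nu(z)$ gives
$$
R(z):=F(z)^2-z^2+2=\int\frac{G_\nu(z)-2t}{z-t}\,d\nu(t). \tag{1}
$$

**Lemma 2** (counting). *Let $1+2c\le a\le\sqrt n$ and $M=\int_{|t|\le3\sqrt n}|t|(1+2|t|)\,d\nu(t)$. If $|\operatorname{Re}z|\le\sqrt{2n}$ and $\operatorname{Im}z\ge a$, then*
$$
|F^{\circ n}(z)^2-z^2+2n|\le3a\sqrt n+4M\log(\sqrt n/a).
$$

*Proof.* Let $z_j=F^{\circ j}(z)$. Then $\operatorname{Im}z_j\ge a\ge1$, so $|G_\nu(z_j)|\le1$, and (1) gives
$$
|z_{j+1}^2-z_j^2+2|\le\int\frac{1+2|t|}{|z_j-t|}\,d\nu(t)\le1. \tag{2}
$$
Hence $\operatorname{Re}(z_j^2)$ decreases by at least $1$ at each step.

Fix $t\in\mathbb R$, and let $N(r)$ count the indices $0\le j<n$ with $|z_j-t|\le r$. These indices satisfy $|z_j^2-t^2|\le r(r+2|t|)$. Since the numbers $\operatorname{Re}(z_j^2)$ are $1$-separated,
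$$
N(r)\le1+2r^2+4r|t| .
$$
Using this for $r\le\sqrt n$, and $N(r)\le n$ for larger $r$, we get
$$
\begin{aligned}
\sum_{j<n}\frac1{|z_j-t|}=\int_a^\infty\frac{N(r)}{r^2}\,dr
&\le\int_a^{\sqrt n}\Big(\frac1{r^2}+2+\frac{4|t|}r\Big)dr+\sqrt n\\
&\le3\sqrt n+4|t|\log(\sqrt n/a).
\end{aligned}\tag{3}
$$

For $|t|>3\sqrt n$ the logarithmic term can be dropped, because every summand is then at most $1/\sqrt n$. Indeed, $|z_j-t|\le\sqrt n$ implies
$$
(\operatorname{Re}z_j)^2=\operatorname{Re}(z_j^2)+(\operatorname{Im}z_j)^2\le2n+n,
$$
and so $|t|\le(\sqrt3+1)\sqrt n$.

Now sum the first inequality of (2) over $j<n$ and insert these bounds, using $\int(1+2|t|)\,d\nu\le a$. ∎

**Lemma 3** (smoothing). *Let $\sigma$ be a probability measure and $\delta>0$. Suppose that $|F_\sigma(z)^2-z^2+2|\le\delta$ whenever $|\operatorname{Re}z|\le\sqrt2$ and $\operatorname{Im}z\ge\delta$. Then $\sup_x|C_\sigma(x)-C_\gamma(x)|\le2\sqrt\delta$.*

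*Proof.* We first prove Pleijel's inequality: for every probability measure $\tau$, every $x\in\mathbb R$ and every $y>0$,
$$
\Big|C_\tau(x)-\frac12-\frac1\pi\int_y^\infty\operatorname{Re}G_\tau(x+is)\,ds\Big|\le y\,|G_\tau(x+iy)|. \tag{4}
$$
Put $\theta=\theta(t)=\arctan\frac{x-t}y$. Fubini's theorem and the definition of $G_\tau$ give
$$
\int_y^\infty\operatorname{Re}G_\tau(x+is)\,ds=\int\theta\,d\tau,\qquad
yG_\tau(x+iy)=\int(\sin\theta\cos\theta-i\cos^2\theta)\,d\tau .
$$
Moreover,
$$
\Big|\mathbf 1_{\{\theta\ge0\}}-\frac12-\frac{\theta+\sin\theta\cos\theta}{\pi}\Big|
=\frac2\pi\int_{|\theta|}^{\pi/2}\cos^2\phi\,d\phi
\le\frac2\pi\cos\theta\,(1-|\sin\theta|)\le\frac2\pi\cos^2\theta .
$$
Integrating against $\tau$ bounds the left side of (4) by $\frac y\pi(|\operatorname{Re}G_\tau|+2|\operatorname{Im}G_\tau|)(x+iy)$. This proves (4).

Now fix $|x|\le\sqrt2$ and let $z=x+is$ with $s\ge\delta$. The identity $|z^2-2|^2=(|z|^2-2)^2+8s^2$ gives $|F_\gamma(z)|^2\ge2s$. So $q=F_\sigma(z)/F_\gamma(z)$ satisfies
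$$
|q^2-1|\le\frac{\delta}{2s}\le\frac12,
$$
and therefore $(\operatorname{Re}q)^2\ge\operatorname{Re}(q^2)\ge\frac12$. Since $q$ is continuous in $s$ and tends to $1$ as $s\to\infty$, we have $\operatorname{Re}q\ge1/\sqrt2$ for all $s\ge\delta$. In particular $|q(1+q)|\ge1$. At the point $z$, we obtain
$$
|G_\gamma|\le\frac1{\sqrt{2s}},\qquad |G_\sigma|\le\frac1{\sqrt s},\qquad
|G_\sigma-G_\gamma|=|G_\gamma|\frac{|1-q^2|}{|q(1+q)|}\le\frac{\delta}{(2s)^{3/2}} .
$$
Apply (4) to $\sigma$ and $\gamma$ with $y=\delta$:
$$
|C_\sigma(x)-C_\gamma(x)|\le\Big(\frac1{\pi\sqrt2}+1+\frac1{\sqrt2}\Big)\sqrt\delta\le2\sqrt\delta .
$$
This extends to $|x|>\sqrt2$ by monotonicity of $C_\sigma$, since $C_\gamma(-\sqrt2)=0$ and $C_\gamma(\sqrt2)=1$. ∎

**Proof of Theorem 1.** Let $1+2c\le a\le\sqrt n$ and $L=a/\sqrt n$. Lemma 2, applied at $\sqrt n\,z$, shows that $\sigma=\mu_n$ satisfies the hypothesis of Lemma 3 with
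$$
\delta=3L+\frac{4M}n\log\frac1L\ \ge L .
$$
Thus $\Delta_n\le2\sqrt\delta$.

(a) Take $a=1+2c$. Then $M\le3a\sqrt n$, so $\delta\le12L\log(e/L)$, and $2\sqrt{12}<7$.

(b) Take $a=1+2\sqrt m\ge1+2c$. Then $M\le\sqrt m+2m\le a^2/2$, so $\delta\le3L+2L^2\log(1/L)\le4L$. Hence $\Delta_n\le4\sqrt L$, which is also trivially true if $L>1$. Finally, $a^2\le5(1+m)$ and $4\cdot5^{1/4}<6$. ∎

**Proof of Theorem A.** Parts 2 and 3 follow at once from (b), for every $n\ge1$ and with no condition on $d$.

For part 1, put $\ell=c/\sqrt n$. The two conditions on $n$ give $\ell<1$ and $1/n<8\ell^{3/2}$. Hence
$$
L=n^{-1/2}+2\ell\le5\ell^{3/4}.
$$
Since $\log(e/L)\le3L^{-1/3}$, part (a) gives $\Delta_n\le7\sqrt3\,L^{1/3}$, which is also trivially true if $L>1$. As $5^{1/3}<\sqrt3$,
$$
\Delta_n\le21\,\ell^{1/4}=21\,c^{1/4}n^{-1/8}. \qquad ∎
$$

## 3. The return sequence

If $\mu$ is singular, the boundary map $T_\mu(x)=F(x+i0)$ preserves Lebesgue measure [5] and is conservative [9]. Aaronson's formula ([1], as stated in [3, §4]) expresses its return sequence as
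$$
a_n(T_\mu)\sim\frac1\pi\sum_{j=1}^n\operatorname{Im}\frac{-1}{F^{\circ j}(z)}\qquad(z\in\mathbb C^+). \tag{5}
$$
The second result of [3] evaluates this sum, using an invariant cone obtained by a case analysis. The decrease of $\operatorname{Re}(z^2)$ replaces that analysis. No moment assumption on $\nu$ is made here.

**Theorem B** (cf. [3, Theorems 1.2 and 4.2]). *For every $z\in\mathbb C^+$, we have $F^{\circ j}(z)/\sqrt j\to i\sqrt2$. Consequently, if $\mu$ is singular, then $a_n(T_\mu)\sim\sqrt{2n}/\pi$.*

*Proof.* In a cone $|\operatorname{Re}z|\le K\operatorname{Im}z$ we have $|t|\le(1+K)|z-t|$ for all real $t$. By (1) and dominated convergence, $R(z)\to0$ as $z\to\infty$ in any such cone.

The set $U=\{z\in\mathbb C^+:\operatorname{Re}(z^2)\le-B\}$ lies in the cone with $K=1$ and in $\{|z|^2\ge B\}$. So $|R|\le1$ on $U$ when $B$ is large. An orbit $(w_j)$ starting in $U$ then satisfies $\operatorname{Re}(w_j^2)\le-B-j$ by induction, and hence tends to $\infty$ in that cone.

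By the Schwarz–Pick lemma, any other orbit $(z_j)$ stays within bounded hyperbolic distance of $(w_j)$. That is, $(z_j-\operatorname{Re}w_j)/\operatorname{Im}w_j$ stays in a compact subset of $\mathbb C^+$. So $z_j$ also tends to $\infty$ in a cone.

We finish as in [3]. We have $z_{j+1}^2-z_j^2=-2+R(z_j)\to-2$, so $z_j^2/j\to-2$ and $z_j/\sqrt j\to i\sqrt2$. Thus $\operatorname{Im}(-1/z_j)\sim(2j)^{-1/2}$, and the sum in (5) is asymptotic to $\sqrt{2n}$. ∎

## 4. Complements

### 4.1. The constants in terms of $\mu$

Let $d\tau=x^2\,d\mu$, a probability measure. Then $G_\mu(z)=z^{-1}+z^{-2}G_\tau(z)$, so $(z-G_\nu)G_\mu=1$ becomes $zG_\tau-zG_\nu=G_\nu G_\tau$. Taking real parts at $z=iy$ gives
$$
\int\frac{t^2}{t^2+y^2}\,d\nu(t)=\int\frac{t^2}{t^2+y^2}\,d\tau(t)+\operatorname{Re}\big(G_\nu(iy)G_\tau(iy)\big).
$$
Multiplying by $y^2$ and letting $y\to\infty$ yields $m=\int x^4\,d\mu-1$.

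The two integrals also differ by at most $\min(1,y^{-2})$. Integrating over $y>0$ shows that $c$ and $\int|x|^3d\mu$ are finite together and then differ by at most $4/\pi$.

Theorem 1 therefore gives
$$
\Delta_n\le6\Big(\frac1n\int x^4\,d\mu\Big)^{1/4}\qquad(n\ge1),
$$
and $\Delta_n=O(n^{-1/4}\sqrt{\log n})$ whenever $\int|x|^3d\mu<\infty$.

### 4.2. The logarithm is necessary

**Proposition 4.** *There is an absolute constant $p_0>0$ with the following property. Let $c>0$ and $n\ge1$ satisfy $p:=c/\sqrt{2n}\le p_0$. Let $\mu$ correspond to $\nu=(1-p)\delta_0+p\,\delta_{\sqrt{2n}}$, so that $\int|t|\,d\nu=c$. Then*
$$
\Delta_n\ge\tfrac17\sqrt{p\log(1/p)} .
$$

For $c\ge1$ we have $2\sqrt2\,p\le L\le3\sqrt2\,p$, so this matches Theorem 1(a) up to an absolute factor. The example depends on $n$. It proves sharpness of the uniform bound, and we make no such claim for a fixed $\mu$.

*Proof.* Put $T=\sqrt{2n}$ and $b=T-c$. On $(0,b)$, the function
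$$
H(u)=\frac1{G_\nu(u)}=u+\frac{cu}{b-u}
$$
is positive and increasing, and $F(u)=u-1/H(u)$. Let
$$
\Phi(u)=\int_0^uH(v)\,dv=\frac{u^2}2-cu+cb\log\frac b{b-u}.
$$
If $\Phi(u)>1$, then $uH(u)>1$, so $0<F(u)<u$ and
$$
\Phi(u)-\Phi(F(u))\le H(u)\,(u-F(u))=1.
$$
By induction, $\Phi(u)>n$ implies $F^{\circ n}(u)\in(0,b)$. The Cauchy transform of $\mu_n$ is rational, so $\mu_n$ is supported on its poles. Hence $\mu_n$ gives no mass to $\{u/\sqrt n:0<u<b,\ \Phi(u)>n\}$.

Let $\lambda=\log(1/p)$ and $h=c\lambda/2$. For small $p$ we have $h<b$. Using $(b-h)^2/2\ge n-T(c+h)$, we find
$$
\frac{\Phi(b-h)-n}{cT}\ge-2-\frac\lambda2+(1-p)\log\frac{2(1-p)}{p\lambda}.
$$
The right side depends only on $p$ and is asymptotic to $\lambda/2$ as $p\to0$. So for small $p$, the measure $\mu_n$ gives no mass to
$$
I=\big(\sqrt2\,(1-p-p\lambda/2),\ \sqrt2\,(1-p)\big).
$$
Therefore
$$
2\Delta_n\ge\gamma(I)=\int_p^{p+p\lambda/2}\frac{dv}{\pi\sqrt{v(2-v)}}\ge\frac{\sqrt{2p}}\pi\Big(\sqrt{1+\lambda/2}-1\Big).
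$$
The last expression is asymptotic to $\sqrt{p\lambda}/\pi$, and $2\pi<7$. ∎
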